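\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}

\title[Exceptional groups as unions of proper subgroups]
{The groups $G_2(q)$, $F_4(q)$ and $E_6(q)$ as unions of proper subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least number of proper subgroups needed to cover the simple groups $G_2(q)$, $F_4(q)$ and $E_6(q)$, for every $q$. We then show that for large $q$ this is also the largest size of a pairwise generating set, with the possible exceptions of $G_2(3^a)$ and $F_4(2^a)$.
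\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is covered by its proper subgroups as soon as it is not cyclic. Following Cohn \cite{Co}, the least number of proper subgroups needed for this is denoted by $\sigma(G)$. Tomkinson \cite{To} gave a formula for $\sigma(G)$ when $G$ is soluble.

For simple groups the problem has been attacked one family at a time. Bryce, Fedri and Serena \cite{BFS} solved it for $\PSL_2(q)$, and Lucido \cite{Lu} for the Suzuki groups. Britnell, Evseev, Guralnick, Holmes and Mar\'oti \cite{BEGHM} dealt with the linear groups of higher dimension. There are results on alternating groups in \cite{Ma} and on sporadic groups in \cite{HM}, and bounds for $\PSU_3(q)$ in \cite{Ep}. As far as we know, the Suzuki groups are the only family of exceptional groups of Lie type for which $\sigma(G)$ has been found.

Our first theorem settles three further families.

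\begin{thm}\label{t1}
Let $q$ be a power of the prime $p$.
\begin{enumerate}
\item If $q\ge 3$, then $\sigma(G_2(q))$ is $q^6$ for $p=2$, and $(q^7-1)/(q-1)$ for $p\ne2$.
\item Put $\varepsilon=0$ if $p=3$, and $\varepsilon=1$ otherwise. Then
\[
\sigma(F_4(q))=q^8(q^8+q^4+1)+\frac{q^{12}(q^4-1)(q^8-1)}{3}
+\varepsilon\,\frac{(q^4+1)(q^{12}-1)}{q-1}.
\]
\item We have
\begin{align*}
\sigma(E_6(q))={}&\frac{q^{27}(q^2-1)(q^5-1)(q^8-1)(q^{12}-1)}{3}\\
&+\frac{q^{24}(q^4-1)(q^5-1)(q^8-1)(q^9-1)}{3(q^2+q+1)}\\
&+\frac{(q^9-1)(q^{12}-1)}{(q-1)(q^4-1)}
+\frac{(q^3+1)(q^4+1)(q^9-1)(q^{12}-1)}{(q-1)(q^2-1)}.
\end{align*}
\end{enumerate}
\end{thm}

For example, $\sigma(G_2(3))=1093$, $\sigma(G_2(4))=4096$ and $\sigma(F_4(2))=5361903$. In every case the minimum is attained by a union of two, three or four conjugacy classes of maximal subgroups.

Let $\omega(G)$ be the largest size of a subset of $G$ any two distinct elements of which generate $G$. A proper subgroup contains at most one element of such a set, so $\omega(G)\le\sigma(G)$. Blackburn \cite{Bl} asked whether $\omega(G)/\sigma(G)$ tends to $1$ as $G$ runs through the non-abelian finite simple groups. The two numbers are equal for $\PSL_n(q)$ with $n\ge12$ \cite{BEGHM}, but they differ for the Suzuki groups \cite{LM1}. For our groups we have the following.

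\begin{thm}\label{t2}
The equality $\omega(G)=\sigma(G)$ holds if $G$ is
\begin{enumerate}
\item $G_2(q)$ with $q\ge5$ and $p\ne3$;
\item $F_4(q)$ with $p=3$, or with $p\ge5$ and $q$ sufficiently large;
\item $E_6(q)$ with $q$ sufficiently large.
\end{enumerate}
\end{thm}

We do not determine $\omega(G)$ for $G_2(3^a)$ and $F_4(2^a)$. Nor do we treat $E_7(q)$, $E_8(q)$ or the twisted groups.

Our lower bounds use a weighted form of the method of definitely unbeatable families from \cite{Ma,BEGHM}; compare also \cite{Sw}. The use of the local lemma for pairwise generation is due to Blackburn \cite{Bl}. For $E_6$ we match parabolic subgroups with opposite ones, in the way that subspaces are matched with complements in \cite{BEGHM,LM2}. The results on maximal subgroups that we quote depend on the classification of finite simple groups.

\section{Subgroups and tori}

Let $\bG$ be the simply connected simple algebraic group of type $G_2$, $F_4$ or $E_6$ in characteristic $p$. Let $F$ be a split Frobenius map for $\mathbb F_q$, with $q\ge3$ in type $G_2$, and put $G=\bG^F$. Every maximal subgroup of $G$ contains $Z(G)$. Hence $\sigma$ and $\omega$ take the same values on $G$ and on the simple group $G/Z(G)$, and we work in $G$. Standard facts about $\bG$ and $G$ can be found in \cite{Ca2}.

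Let $\bT$ be an $F$-stable maximal torus, with root system $\Delta$ in $V=X(\bT)\otimes\mathbb R$ and Weyl group $W$. Then $F$ acts on $V$ as $qw$ for some $w\in W$, the \emph{type} of $\bT$. If $\Sigma$ is a closed $w$-stable subsystem of $\Delta$, then
\[
\bG_\Sigma=\langle \bT,\,U_\alpha:\alpha\in\Sigma\rangle
\]
is $F$-stable. For $v\in V$ we write $\bP(v)$ for the parabolic subgroup generated by $\bT$ and the $U_\alpha$ with $(\alpha,v)\ge0$. It is $F$-stable if $wv=v$.

Table \ref{tab} defines maximal subgroups $H_i$ of $G$. The groups $H_1$ and $H_2$ are normalizers of subgroups $\bG_\Sigma$, and we give their customary names. In types $G_2$ and $F_4$ we take $\Sigma$ to contain all long roots. In type $E_6$ the subsystems are $3A_2$ and $D_4$, and the orders of $H_1$ and $H_2$ are $3|\SL_3(q^3)|$ and $3(q^2+q+1)|{}^3D_4(q)|$. The symbol $P(L)$ stands for a maximal parabolic subgroup with Levi factor of type $L$. In type $E_6$ we take the ones belonging to the fundamental weights $\varpi_1$ and $\varpi_3$, in Bourbaki's numbering.

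\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|c|l|l}
G&i&H_i&n_i=|G:H_i|\\ \hline
G_2&1&\SL_3(q).2&q^3(q^3+1)/2\\
&2&\SU_3(q).2&q^3(q^3-1)/2\\
&3&P(\text{long }A_1)&(q^6-1)/(q-1)\\ \hline
F_4&1&\Spin_9(q)&q^8(q^8+q^4+1)\\
&2&{}^3D_4(q).3&q^{12}(q^4-1)(q^8-1)/3\\
&3&P(B_3)&(q^4+1)(q^{12}-1)/(q-1)\\ \hline
E_6&1&\SL_3(q^3).3&q^{27}(q^2-1)(q^5-1)(q^8-1)(q^{12}-1)/3\\
&2&({}^3D_4(q)\times(q^2+q+1)).3&
\frac{q^{24}(q^4-1)(q^5-1)(q^8-1)(q^9-1)}{3(q^2+q+1)}\\
&3&P(D_5)&\frac{(q^9-1)(q^{12}-1)}{(q-1)(q^4-1)}\\
&4&P(A_1A_4)&\frac{(q^3+1)(q^4+1)(q^9-1)(q^{12}-1)}{(q-1)(q^2-1)}
\end{array}
\]
\caption{The covering subgroups}\label{tab}
\end{table}

Put $k=2$ for $G_2(2^a)$ and $F_4(3^a)$, put $k=3$ for the other groups of type $G_2$ or $F_4$, and put $k=4$ in type $E_6$. Theorem \ref{t1} says that
\[
\sigma(G)=n_1+\dots+n_k .
\]
For $G_2(3^a)$ and $F_4(2^a)$, a graph automorphism takes $H_1$ and $H_2$ to subgroups $H_1^*$ and $H_2^*$ lying in two further conjugacy classes. For all other groups, references to $H_i^*$ are to be ignored.

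Let $\Phi_m$ be the $m$th cyclotomic polynomial, and let $r_m$ be a primitive prime divisor of $q^m-1$. We only use $m\in\{3,5,6,8,9,12\}$ with $(m,q)\ne(6,2)$. So $r_m$ exists by Zsigmondy's theorem, and $r_m\ge7$. If $q=p^a$, we choose $r_8$ to be primitive even for $p^{8a}-1$.

\begin{lemma}\label{lprim}
Suppose that $\Phi_m$ divides the characteristic polynomial of $w$ exactly once, and put $V_m=\ker\Phi_m(w)$. If $x\in\bT^F$ has order $r_m$, then the roots of $C_\bG(x)$ are precisely the roots orthogonal to $V_m$.
\end{lemma}

\begin{proof}
For a $w$-stable rational subspace $U$ of $V$, let $\bT_U$ be the subtorus annihilated by $X(\bT)\cap U$. The order of $\bT_U^F$ is the value at $q$ of the characteristic polynomial of $w$ on $V/U$. If $V_m\subseteq U$, this order is prime to $r_m$. Otherwise $U\perp V_m$, and $\bT_U^F$ contains the Sylow $r_m$-subgroup of $\bT^F$.

Taking $U=V_m^\perp$, we see that the roots orthogonal to $V_m$ are trivial on $x$. Now let $U$ be spanned by the roots of $C_\bG(x)$. The index in $X(\bT)\cap U$ of the lattice that they generate involves only the primes $2$ and $3$. Hence $x\in\bT_U$, and so $U\perp V_m$.
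\end{proof}

For $i=1,2$ the group $H_i$ contains a maximal torus $T_i$ of $G$ whose type $w_i$ has the following characteristic polynomial. We put $e_i=|C_W(w_i)|$.
\[
\begin{array}{c|cc|cc}
&w_1&w_2&e_1&e_2\\ \hline
G_2&\Phi_3&\Phi_6&6&6\\
F_4&\Phi_8&\Phi_{12}&8&12\\
E_6&\Phi_9&\Phi_3\Phi_{12}&9&12
\end{array}
\]
The group $T_i/Z(G)$ is cyclic. Let $t_i\in T_i$ map to a generator. The next result is due to Weigel and to Guralnick and Malle; see \cite[Section 2]{GM1} and \cite[Theorem 2.1]{GM2}. For the three small groups see also \cite{At}.

\begin{lemma}\label{lover}
Let $i\in\{1,2\}$. A maximal subgroup of $G$ containing $t_i$ is conjugate to $H_i$ or $H_i^*$, or is one of the following:
\begin{enumerate}
\item $\PSL_2(13)$ in $G_2(3)$, for $i=1,2$;
\item ${}^2G_2(3)$ or $2^3{\cdot}\PSL_3(2)$ in $G_2(3)$, for $i=2$;
\item $\PSL_2(13)$ in $G_2(4)$, for $i=2$;
\item ${}^2F_4(2)$ or $\PSL_4(3).2$ in $F_4(2)$, for $i=2$.
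\end{enumerate}
\end{lemma}

For a maximal subgroup $M$ and $g\in G$, let $\fix_M(g)$ be the number of conjugates of $M$ containing $g$. Thus
\begin{equation}\label{efix}
\frac{|M\cap g^G|}{|g^G|}=\frac{\fix_M(g)}{|G:M|}
\qquad\text{and}\qquad \fix_M(g)\le|C_G(g)|.
\end{equation}

\begin{lemma}\label{lfix}
Let $i\in\{1,2\}$ and let $M$ be a maximal subgroup containing $t_i$. Then $\fix_M(t_i)=|N_G(T_i):N_M(T_i)|\le e_i$. If $M$ is conjugate to $H_i$ or $H_i^*$, then $\fix_M(t_i)=1$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $w_i$. The torus $T_i$ contains a Sylow $r_m$-subgroup $R$ of $G$, and $C_\bG(R)$ is a maximal torus by Lemma \ref{lprim}. (For $\Phi_3\Phi_{12}$, note that no root of $E_6$ is orthogonal to a subsystem $D_4$.) By Sylow's theorem, the $G$-conjugates of $T_i$ lying in $M$ are conjugate in $M$. This gives the formula, and we also have $N_G(T_i)/T_i\cong C_W(w_i)$. The group $C_W(w_i)$ is generated by $w_i$ or $-w_i$, so it preserves the subsystem defining $H_i$. Hence $N_G(T_i)\le H_i$. The statement for $H_i^*$ follows by applying the graph automorphism.
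\end{proof}

Call a maximal subgroup \emph{residual} if it is not parabolic and not conjugate to $H_1$, $H_2$, $H_1^*$ or $H_2^*$. Part (1) of the next lemma is from Kleidman \cite{Kl}. Parts (2) and (3) follow from the list of large maximal subgroups of Liebeck and Saxl \cite{LS}, or from the complete lists of Craven \cite{Cr}.

\begin{lemma}\label{lmax}
Let $M$ be residual.
\begin{enumerate}
\item In type $G_2$ with $p$ odd, $M$ is an involution centralizer $(\SL_2(q)\circ\SL_2(q)).2$, a subfield subgroup $G_2(q_0)$, or one of ${}^2G_2(q)$, $\mathrm{PGL}_2(q)$, $2^3{\cdot}\PSL_3(2)$, $\PSL_2(8)$, $\PSL_2(13)$, $\PSU_3(3).2$ and $J_1$. The last occurs only for $q=11$.
\item In type $F_4$, $|M|\le6|\Spin_8^+(q)|$.
\item In type $E_6$, either $M/Z(G)\cong F_4(q)$ or $|M|<q^{43}$.
\end{enumerate}
\end{lemma}

Recall that a regular unipotent element of a connected reductive group lies in a unique Borel subgroup, and that every semisimple element commuting with it is central. The groups $G_2(q)$ and $F_4(q)$ contain $|G|/q^2$ and $|G|/q^4$ regular unipotent elements respectively \cite[Section 5.1]{Ca2}. These elements have order $9$ in $G_2(3^a)$ and order $16$ in $F_4(2^a)$ \cite{Te}.

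\begin{lemma}\label{lunip}
If $k=3$, then none of $H_1$, $H_2$, $H_1^*$, $H_2^*$ contains a regular unipotent element of $G$.
\end{lemma}

\begin{proof}
In type $G_2$ we have $p\ne2$, so a unipotent element of $H_1$ or $H_2$ lies in a subgroup $\SL_3$ of $\bG$. If $p\ge5$, it commutes with the centre of that subgroup, which has order $3$. If $p=3$, its order is at most $3$.

In type $F_4$ we have $p\ne3$, so such an element lies in a subgroup $\Spin_9$ of $\bG$. If $p$ is odd, it commutes with an involution. If $p=2$, its order is at most $8$.

The two arguments with orders apply equally to $H_i^*$.
\end{proof}

\section{Reductions}

Let $g\in G$ have Jordan decomposition $g=su$. Since $\bG$ is simply connected, $\bC=C_\bG(s)$ is connected and reductive. Choose an $F$-stable Borel subgroup $\bB$ of $\bC$ containing $u$, and an $F$-stable maximal torus $\bT$ of $\bB$, of type $w$. Then $s\in\bT$ and $g\in\bB$. The roots of $\bC$ form a closed subsystem $\Psi$ of $\Delta$, and $w$ permutes the base $\Pi$ of $\Psi$ determined by $\bB$. We call $(w,\Pi)$ a \emph{datum} for $g$.

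\begin{lemma}\label{ldatum}
Let $(w,\Pi)$ be a datum for $g$.
\begin{enumerate}
\item If $\Sigma$ is a closed $w$-stable subsystem containing $\Pi$, then $g\in\bG_\Sigma^F$.
\item If $wv=v$, then $g$ lies in a $G$-conjugate of $\bP(v)^F$.
\item Suppose that $u$ is regular in $\bC$, which includes the case $\bC=\bT$. Then the $F$-stable parabolic subgroups containing $g$ are the $\bP(v)$ with $wv=v$ and $(\alpha,v)\ge0$ for all $\alpha\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\bC\le\bG_\Sigma$.

In (2), $\bP(v)\cap\bC$ is an $F$-stable parabolic subgroup of $\bC$. It contains an $F$-stable Borel subgroup of $\bC$, and this is $\bC^F$-conjugate to $\bB$.

The subgroups listed in (3) contain $\bB$. Conversely, let $\bP$ be an $F$-stable parabolic subgroup containing $g$. Then $s$ lies in a maximal torus of $\bP$, so $\bP\cap\bC$ is parabolic in $\bC$. It contains $u$, and therefore the only Borel subgroup $\bB$ of $\bC$ containing $u$. So $\bP=\bP(v)$, where $(\alpha,v)\ge0$ for $\alpha\in\Pi$. As $\bP$ is $F$-stable, $w$ preserves the facet containing $v$. We may thus replace $v$ by its average over $\langle w\rangle$.
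\end{proof}

The lower bound in Theorem \ref{t1} will come from the next lemma. For a non-empty normal subset $X_i$ of $G$ and a subgroup $M$, put
\[
f_i(M)=n_i\,\frac{|M\cap X_i|}{|X_i|},\qquad f(M)=f_1(M)+\dots+f_k(M).
\]

\begin{lemma}\label{lweight}
If $X_1,\dots,X_k$ can be chosen so that $f(M)\le1$ for every maximal subgroup $M$, then $\sigma(G)\ge n_1+\dots+n_k$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a covering of $G$ by $\sigma(G)$ maximal subgroups. It covers $X_i$, so $\sum_{M\in\mathcal C}f_i(M)\ge n_i$. Now sum over $i$.
\end{proof}

For Theorem \ref{t2} we need a companion statement.

\begin{lemma}\label{llocal}
Let $H$ be a maximal subgroup of index $n$, and let $g$ lie in exactly one conjugate of $H$. Let $\mathcal M$ be the set of all other maximal subgroups containing $g$. If
\begin{equation}\label{elocal}
\sum_{M\in\mathcal M}\frac{n\fix_M(g)}{|G:M|}\le\frac18,
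\end{equation}
then $g^G$ contains a pairwise generating set of size $n$.
\end{lemma}

\begin{proof}
The conjugates $P$ of $H$ divide $g^G$ into $n$ parts of equal size. Choose $g_P\in g^G\cap P$ uniformly and independently. For $P\ne Q$, let $A_{PQ}$ be the event that $g_P$ and $g_Q$ lie in a common maximal subgroup $M$. Such an $M$ is not conjugate to $H$. By \eqref{efix}, every maximal subgroup $M$ satisfies
\[
\sum_Q\Pr(g_Q\in M)=\frac{n\fix_M(g)}{|G:M|}.
\]
Conditioning on $g_P$, we obtain $\sum_{Q\ne P}\Pr(A_{PQ})\le1/8$.

The event $A_{PQ}$ is independent of the family of all events involving neither $P$ nor $Q$. The probabilities of the other events, including $A_{PQ}$, add up to at most $1/4$. Under these conditions the asymmetric Lov\'asz local lemma \cite{MR} shows that, with positive probability, none of the events occurs.
\end{proof}

\section{The coverings}

Here we show that the conjugates of $H_1,\dots,H_k$ cover $G$. This gives $\sigma(G)\le n_1+\dots+n_k$.

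\begin{prop}\label{pGF}
In types $G_2$ and $F_4$, every element of $G$ lies in a conjugate of one of $H_1,\dots,H_k$.
\end{prop}

\begin{proof}
For $k=2$ these are the known normal $2$-coverings of $G_2(2^a)$ by $\SL_3(q).2$ and $\SU_3(q).2$, and of $F_4(3^a)$ by $\Spin_9(q)$ and ${}^3D_4(q).3$; see \cite{BLW,BSW}. So let $k=3$, and let $(w,\Pi)$ be a datum for $g$.

Suppose first that $\Pi$ lies in the system $\Sigma$ of long roots. In type $G_2$, the group $\bG_\Sigma^F$ is $\SL_3(q)$ or $\SU_3(q)$. In type $F_4$, the element $w$ permutes the three subsystems $B_4$ containing $\Sigma$. Either it preserves one of them, or it permutes them cyclically and $\bG_\Sigma^F\cong{}^3D_4(q)$. In all cases $g$ lies in a conjugate of $H_1$ or $H_2$, by Lemma \ref{ldatum}(1).

Now suppose that $\Pi$ contains a short root. Since $\Psi$ is closed, the difference of two members of $\Pi$ is not in $\Delta$. In $G_2$, any two non-proportional short roots differ by a root, so $\Pi$ has just one short root. In $F_4$, two orthogonal short roots differ by a root, so any two short roots of $\Pi$ make an angle of $120^\circ$. By linear independence there are at most two of them. In either type, the sum $v$ of the short roots of $\Pi$ is therefore a short root fixed by $w$. The roots orthogonal to $v$ form a long $A_1$, respectively a $B_3$. By Lemma \ref{ldatum}(2), $g$ lies in a conjugate of $H_3$.
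\end{proof}

For $E_6$ we use the following facts about the root system and its Weyl group; see \cite{Ca1}.

\begin{itemize}
\item[(a)] A conjugacy class of $W$ is determined by its characteristic polynomial.
\item[(b)] Three mutually orthogonal roots are orthogonal to exactly one pair of roots $\pm\beta$. The roots in the span of the four form a subsystem $D_4$.
\item[(c)] A subsystem $\Sigma$ of type $D_4$ contains every root in its span. Its stabilizer in $W$ is $W(\Sigma).S_3$, and the quotient $S_3$ acts faithfully on the plane $\Sigma^\perp$.
\item[(d)] The stabilizer of a subsystem $3A_2$ is $W(3A_2).S_3$, and the quotient $S_3$ permutes the three components faithfully.
\end{itemize}

Say that $w$ \emph{twists} a subsystem $\Sigma$ of type $D_4$ or $3A_2$ if it preserves $\Sigma$ and has order $3$ in the quotient $S_3$. By the Lang--Steinberg theorem, $\bG_\Sigma^F$ then lies in a conjugate of $H_2$, respectively $H_1$.

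\begin{prop}\label{pE}
In type $E_6$, every element of $G$ lies in a conjugate of one of $H_1,\dots,H_4$.
\end{prop}

\begin{proof}
Let $(w,\Pi)$ be a datum for $g$. If $w$ is conjugate into the parabolic subgroup $W(D_5)$ or $W(A_1A_4)$, then it fixes a conjugate of $\varpi_1$ or $\varpi_3$, and Lemma \ref{ldatum}(2) applies. Otherwise the smallest parabolic subgroup of $W$ containing $w$ has type $2A_2$, $2A_2+A_1$, $A_5$ or $E_6$. In the first three cases the characteristic polynomial of $w$ is respectively
\begin{equation}\label{e3}
\Phi_1^2\Phi_3^2,\qquad \Phi_1\Phi_2\Phi_3^2,\qquad \Phi_1\Phi_2\Phi_3\Phi_6.
\end{equation}
In the last case it is one of
\begin{equation}\label{e5}
\Phi_3^3,\qquad \Phi_2^2\Phi_3\Phi_6,\qquad \Phi_3\Phi_6^2,\qquad
\Phi_3\Phi_{12},\qquad \Phi_9.
\end{equation}

The characteristic polynomials of the elements twisting a $D_4$ are $\Phi_3$ times the order polynomials of the seven classes of maximal tori of ${}^3D_4(q)$, which are
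\[
\Phi_1^2\Phi_3,\quad \Phi_1\Phi_2\Phi_3,\quad \Phi_1\Phi_2\Phi_6,\quad
\Phi_3^2,\quad \Phi_2^2\Phi_6,\quad \Phi_6^2,\quad \Phi_{12}.
\]
By (a), it follows that $w$ twists some $D_4$ unless its polynomial is $\Phi_9$.

In the cases \eqref{e5}, $w$ fixes no non-zero vector. It does fix the sum of the roots in $\Pi$, so $\Pi$ is empty. Thus $g$ lies in a conjugate of $H_2$ or of $T_1$.

In the cases \eqref{e3}, the element $\tau=w^2$ has order $3$ and characteristic polynomial $\Phi_1^2\Phi_3^2$. If $w$ twists a subsystem $\Sigma$ of type $D_4$, then $\tau$ fixes no non-zero vector of $\Sigma^\perp$. So by (c), $\Sigma$ contains every root fixed by $\tau$. We now distinguish cases by the number of $\tau$-orbits of length $3$ on $\Pi$, which is at most two.

If there is no such orbit, then $\Pi$ lies in every $D_4$ twisted by $w$, and we are done.

Suppose that there is exactly one such orbit $O$. Then $w$ preserves $O$. The three roots of $O$ are independent and have equal non-positive inner products, so they are mutually orthogonal. Let $\pm\beta$ and $\Sigma$ be the roots and the subsystem $D_4$ given by (b). Both are determined by $O$, so both are $w$-stable. As $\tau$ has odd order, it fixes $\beta$, and its polynomial on the span of $\Sigma$ is $\Phi_1^2\Phi_3$. Hence $\tau$ has order $3$ on $\Sigma^\perp$, and $w$ twists $\Sigma$ by (c). The roots of $\Pi\setminus O$ are fixed by $\tau$, so $\Pi\subseteq\Sigma$. Thus $g$ lies in a conjugate of $H_2$.

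Suppose finally that there are two such orbits. Then $|\Pi|=6$, and $\tau$ fixes no root of $\Pi$. A symmetry of order $3$ of a connected Dynkin diagram fixes a node, so $\tau$ preserves no component of $\Pi$. Type $6A_1$ is excluded by (b). Hence $\Psi$ has type $3A_2$, and $w$ twists $\Psi$ by (d). So $g$ lies in a conjugate of $H_1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

It remains to verify the hypothesis of Lemma \ref{lweight}. In all types we put $X_1=t_1^G$ and $X_2=t_2^G$. For $i=1,2$ and a maximal subgroup $M$ we then have
\begin{equation}\label{ef}
f_i(M)=\frac{n_i\fix_M(t_i)}{|G:M|}.
\end{equation}
By Lemmas \ref{lover} and \ref{lfix}, the function $f_1+f_2$ is $1$ on the conjugates of $H_1$, $H_2$, $H_1^*$ and $H_2^*$. It is $0$ on all other maximal subgroups, apart from the exceptions in Lemma \ref{lover}.

If $k=2$, the only exception is $\PSL_2(13)$ in $G_2(4)$, and there $f(M)\le6\cdot1092/124800<1$. This completes the case $k=2$.

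\begin{prop}\label{pk3}
Let $k=3$, and let $X_3$ be the set of regular unipotent elements of $G$. Then $f(M)\le1$ for every maximal subgroup $M$.
\end{prop}

\begin{proof}
If $M$ is conjugate to $H_i$ or $H_i^*$ with $i\le2$, then $f(M)=1$ by Lemma \ref{lunip}. If $M$ is parabolic, then each element of $X_3$ lies in exactly one conjugate of $M$. So $f(M)=n_3/|G:M|$, which is at most $1$ because $H_3$ is a proper parabolic subgroup of least index. From now on let $M$ be residual.

In type $G_2$ we have $|X_3|=|G|/q^2$, and so
\[
f_3(M)=\frac{|M\cap X_3|}{q^4(q-1)(q^2-1)}.
\]
Let $q\ge5$. Every group in Lemma \ref{lmax}(1) has at most $q^6$ elements of $p$-power order. For the groups of Lie type in characteristic $p$, this follows from Steinberg's formula $|M|_p^2$ for the number of such elements. The other groups have order less than $q^6$. Hence $f(M)=f_3(M)<1$.

For $q=3$ there are four classes of residual subgroups \cite{At}, and $n_1=378$, $n_2=351$. The involution centralizer has $f(M)\le81/1296$. The groups $\PSL_2(13)$ and $2^3{\cdot}\PSL_3(2)$ have no element of order $9$. The normalizer of a subgroup of order $7$ has order $14$, $21$ and $42$ in $\PSL_2(13)$, $2^3{\cdot}\PSL_3(2)$ and ${}^2G_2(3)$ respectively. The normalizer of a subgroup of order $13$ in $\PSL_2(13)$ has order $78$. So Lemma \ref{lfix} and \eqref{ef} bound $f$ on these three groups by
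\[
\frac{378+3\cdot351}{3888},\qquad \frac{2\cdot351}{3159},\qquad
\frac{351}{2808}+\frac{729}{1296}.
\]
All three numbers are less than $1$.

In type $F_4$ we have $|X_3|=|G|/q^4$, and Lemma \ref{lmax}(2) gives
\begin{equation}\label{eF}
f_3(M)\le\frac{n_3q^4}{|G:M|}\le\frac{6(q^4-1)}{q^8(q-1)}<\frac{12}{q^5}<1.
\end{equation}
This leaves the two exceptional subgroups of $F_4(2)$. Both have index greater than $9\cdot10^7$, while $12n_2+16n_3=63782640$. So $f(M)<1$ for these as well.
\end{proof}

For the rest of the section $G$ has type $E_6$. We define two more tori $T_3$ and $T_4$, whose types are Coxeter elements of the Weyl groups of the Levi factors of $H_3$ and $H_4$. Their orders are
\[
|T_3|=(q^2-1)(q^4+1),\qquad |T_4|=(q+1)(q^5-1).
\]

Let $t_3\in T_3$ be the product of an element of order $r_8$ and an element of order $q-1$ in the centre of the Levi factor. Here $V_8$ is the span of a subsystem $D_4$, so $t_3$ is regular by Lemma \ref{lprim}.

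Let $t_4=xy\in T_4$, where $x\in\SL_5(q)$ has order $\Phi_5(q)$ and $y\in\SL_2(q)$ has order $q+1$. These orders are coprime. Here $V_5$ is the span of $A_4$. The only roots orthogonal to it are the two roots of $A_1$, and these are non-trivial on $y$. So $t_4$ is also regular.

The fixed spaces of the two Coxeter elements are the lines spanned by $\varpi_1$ and $\varpi_3$. Lemma \ref{ldatum}(3) therefore gives the following.

\begin{lemma}\label{lopp}
For $i=3,4$, the element $t_i$ lies in exactly two proper parabolic subgroups of $G$, namely $H_i$ and a subgroup $H_i^-$ opposite to it. These have the same order and are not conjugate in $G$.
\end{lemma}

Indeed, $-\varpi_1$ and $-\varpi_3$ are conjugate under $W$ to $\varpi_6$ and $\varpi_5$.

\begin{prop}\label{pk4}
Put $X_3=t_3^G$ and $X_4=t_4^G$. Then $f(M)\le1$ for every maximal subgroup $M$.
\end{prop}

\begin{proof}
By Lemma \ref{lopp} and \eqref{efix}, $f$ is $1$ on the four classes of $H_3$, $H_3^-$, $H_4$, $H_4^-$, and $0$ on the other two classes of maximal parabolic subgroups. The orders of $H_1$ and $H_2$ are prime to $r_5r_8$, so $f(H_1)=f(H_2)=1$.

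Let $M$ be residual. Then $f(M)=f_3(M)+f_4(M)$. Since $|X_i|=|G:T_i|$, we have $f_i(M)\le|M|/|H_i:T_i|$ for $i=3,4$. Moreover
\begin{align*}
|H_3:T_3|&=q^{36}(q-1)(q^4-1)^2(q^5-1)(q^6-1)>q^{54},\\
|H_4:T_4|&=q^{36}(q-1)^2(q^2-1)(q^3-1)(q^4-1)>q^{44}.
\end{align*}
We apply Lemma \ref{lmax}(3). If $M/Z(G)\cong F_4(q)$, then $|M|<q^{53}$ and $r_5$ does not divide $|M|$, so $f(M)<q^{-1}$. Otherwise $|M|<q^{43}$, and $f(M)<q^{-11}+q^{-1}<1$.
\end{proof}

Theorem \ref{t1} now follows from Lemma \ref{lweight} and Propositions \ref{pGF}, \ref{pE}, \ref{pk3} and \ref{pk4}.

\section{Proof of Theorem \ref{t2}}

Let $G$ be as in Theorem \ref{t2}. We must find a pairwise generating set of size $n_1+\dots+n_k$.

For these groups there are no subgroups $H_i^*$, and no exception in Lemma \ref{lover} occurs. So for $i=1,2$ the only maximal subgroup containing $t_i$ is $H_i$. Pick one conjugate of $t_i$ in each conjugate of $H_i$. The resulting $n_1+n_2$ elements generate $G$ in pairs. Each of them also generates $G$ together with any element that lies in no conjugate of $H_1$ or $H_2$. This settles the case $k=2$, and the next two propositions supply the remaining elements in the other cases.

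\begin{prop}\label{pw3}
Let $p\ge5$. Let $G=G_2(q)$, or let $G=F_4(q)$ with $q$ sufficiently large. Then there is a pairwise generating set of size $n_3$ that meets no conjugate of $H_1$ or $H_2$.
\end{prop}

\begin{proof}
In $G_2(q)$, consider the subsystem subgroup $\SL_2(q)\circ\SL_2(q)$, and let $s$ have order $q+1$ in the long root factor. In $F_4(q)$, consider the subsystem subgroup $\SU_3(q)\circ\SU_3(q)$, and let $s$ have order $r_6$ in the long root factor. In both cases let $u$ be a regular unipotent element of the short root factor, and put $g=su$.

The roots of $\bC=C_\bG(s)$ are exactly those of the short root factor. For $F_4$ this is Lemma \ref{lprim}, applied to a torus with polynomial $\Phi_1\Phi_2\Phi_6$. For $G_2$, the other roots take the values $\zeta^{\pm1}$ and $\zeta^{\pm2}$ on $s$, where $\zeta$ has order $q+1\ge6$. Thus $\bC$ is a Levi subgroup, and its centre is a torus with $q+1$, respectively $q^2-q+1$, rational points. In a datum $(w,\Pi)$ for $g$, the fixed space of $w$ is the line spanned by the sum of the roots in $\Pi$, which is a short root. By Lemma \ref{ldatum}(3), $g$ lies in just one proper parabolic subgroup of $G$, and this is conjugate to $H_3$.

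Suppose that $g$ lies in a conjugate of $H_1$ or $H_2$. Put $j=2$ in type $G_2$ and $j=3$ in type $F_4$. Then $g^j$ lies in a subgroup $\SL_3$, respectively $\Spin_9$, of $\bG$. This subgroup is $C_\bG(z)$ for a semisimple element $z$. Now $C_\bG(s^j)=\bC$, and $u^j$ is regular in $\bC$. So $z\in Z(\bC)$, and $\bC\le C_\bG(z)$. This is impossible, since the long $A_2$ has no short roots and $B_4$ has no two short roots at an angle of $120^\circ$.

So all non-parabolic maximal subgroups containing $g$ are residual. It remains to check \eqref{elocal} for $H=H_3$.

In type $G_2$, the element $g$ has order $p(q+1)$. The only group in Lemma \ref{lmax}(1) with an element of this order is the involution centralizer. (No maximal torus of a subfield subgroup has order divisible by $q+1$.) An involution commuting with $g$ lies in the one-dimensional torus $Z(\bC)$, so there is exactly one. The sum in \eqref{elocal} is therefore
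\[
\frac{n_3}{q^4(q^4+q^2+1)}=\frac{q+1}{q^4}<\frac18.
\]

In type $F_4$ we have $|C_G(g)|=q^2(q^2-q+1)<q^4$. By \eqref{efix}, each class of residual subgroups contributes fewer than $q^4$ terms to \eqref{elocal}. By \eqref{eF}, each term is less than $12/q^5$. There are $O(\log q)$ classes of maximal subgroups \cite{Cr}. So the sum is $O(q^{-1}\log q)$.

In both types Lemma \ref{llocal} completes the proof.
\end{proof}

For $E_6$ we use the following theorem of Coulson and Perarnau \cite[Theorem 3]{CP}. There is a constant $\mu>0$ such that the following holds for all large $n$. Let a bipartite graph have two parts of size $n$ and minimum degree at least $n/2$, and let its edges be coloured so that no colour is used more than $\mu n$ times. Then the graph has a perfect matching whose edges have distinct colours.

\begin{lemma}\label{lE}
Let $G$ have type $E_6$, with $q$ sufficiently large. The maximal subgroups containing $t_3$ are $H_3$ and $H_3^-$. Those containing $t_4$ are $H_4$, $H_4^-$ and the subgroup of type $A_1A_5$ that normalizes the factor $A_1$ of the Levi subgroup $H_4\cap H_4^-$.
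\end{lemma}

\begin{proof}
Parabolic subgroups are dealt with in Lemma \ref{lopp}. By \cite{Cr}, every other maximal subgroup of $G$ is one of the following:
\begin{itemize}
\item a group of bounded order;
\item a subfield subgroup of type $E_6(q_0)$ or ${}^2E_6(q^{1/2})$;
\item the normalizer of a torus of order $(q-1)^6$ or $(q^2+q+1)^3$;
\item the normalizer of an $F$-stable connected reductive subgroup of type $A_1A_5$, $A_2^3$, $D_4T_2$, $F_4$, $C_4$, $A_2G_2$, $G_2$ or $A_2$.
\end{itemize}
For large $q$, the groups of bounded order contain neither $t_3$ nor $t_4$.

Among the others, only those of types $F_4$ and $C_4$ have order divisible by $r_8$. In these, modulo $Z(G)$, an element of order $r_8$ has centralizer of order $q^4+1$. The order of $t_3$ is divisible by $q-1$, which does not divide $3(q^4+1)$ for $q>7$. So they do not contain $t_3$.

Similarly, only the groups of type $A_1A_5$ have order divisible by $\Phi_5(q)$. Such a group is $\mathbf M^F$, with $\mathbf M$ connected of maximal rank. If it contains the regular element $t_4$, then $\mathbf M$ contains the torus $C_\bG(t_4)$. So $\mathbf M=\bG_\Sigma$, where $\Sigma$ consists of a pair of roots $\pm\alpha$ and all roots orthogonal to them, and where the type $w$ of $T_4$ satisfies $w\alpha=\pm\alpha$. The fixed line of $w$ contains no root, and its $(-1)$-eigenspace is the line spanned by the $A_1$ of the Levi factor. This determines $\mathbf M$.
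\end{proof}

\begin{prop}\label{pw4}
Let $G$ have type $E_6$, with $q$ sufficiently large. Then there is a pairwise generating set of size $n_3+n_4$ that meets no conjugate of $H_1$ or $H_2$.
\end{prop}

\begin{proof}
For $i=3,4$, let $\Gamma_i$ be the bipartite graph whose parts are the conjugacy classes of $H_i$ and $H_i^-$, two subgroups being joined when they are opposite. Each part has size $n_i$. The graphs $\Gamma_3$ and $\Gamma_4$ are regular, of degrees $q^{16}$ and $q^{25}$, and $G$ is transitive on the edges of each. In particular, the two ends of any edge of $\Gamma_i$ contain a common conjugate of $t_i$.

Being regular and bipartite, $\Gamma_3$ has a perfect matching.

Colour each edge of $\Gamma_4$ by the subgroup of type $A_1A_5$ attached to it as in Lemma \ref{lE}. There are more than $q^{40}$ colours, and by transitivity they are used equally often. So each is used fewer than $n_4q^{-15}$ times. Also $q^{25}\ge n_4/2$ for large $q$. By the theorem of Coulson and Perarnau, $\Gamma_4$ has a perfect matching with distinct colours.

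For each edge of these two matchings, choose a conjugate of $t_3$, respectively $t_4$, lying in both of its ends. By Lemma \ref{lE}, no maximal subgroup contains two of the $n_3+n_4$ chosen elements, and none of them lies in a conjugate of $H_1$ or $H_2$.
\end{proof}

Thus $\omega(G)\ge n_1+\dots+n_k=\sigma(G)$ in all cases, and Theorem \ref{t2} is proved.

\end{document}
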